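\documentclass[12pt]{article}

\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{construction}[theorem]{Construction}
\newtheorem*{remark}{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\V}{\mathrm V}
\newcommand{\E}{\mathrm E}
\newcommand{\cA}{\mathcal A}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Qut}{\mathrm{Qut}}
\newcommand{\PX}{\vec{C}}
\newcommand{\des}{\mathrm{des}}
\newcommand{\anc}{\mathrm{anc}}

\title{Trivalent vertex-transitive graphs\\ with quantum symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
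We determine the quantum automorphism group of every finite, connected, trivalent vertex-transitive graph. It is classical unless the graph is $K_4$, $K_{3,3}$ or belongs to an explicit family of split Praeger--Xu graphs. We also prove that a trivalent quantum vertex-transitive graph is vertex-transitive, and that a graph quantum isomorphic to a trivalent vertex-transitive graph is isomorphic to it. Both of these statements fail in degree four.
\end{abstract}

\section*{Introduction}

The quantum automorphism group of a finite graph, as defined by Banica in 2005, \cite{Banica}, contains the ordinary automorphism group. When it is strictly larger the graph is said to have {\em quantum symmetry}. The problem of deciding which vertex-transitive graphs have quantum symmetry goes back to Banica and Bichon, \cite{BanicaBichon}, who settled all such graphs on at most 11 vertices except for the Petersen graph. Schmidt showed that the Petersen graph has no quantum symmetry, \cite{SchmidtPetersen}, and then dealt with all twelve trivalent distance-transitive graphs, \cite{SchmidtDT}. He also proved that a graph has quantum symmetry if it has two non-trivial automorphisms with disjoint supports, \cite[Theorem 2.2]{SchmidtFolded}. The converse is false in general. Schanz, \cite{Schanz}, completed the classification of vertex-transitive graphs with quantum symmetry up to 13 vertices, observed that the converse holds for these, and raised the question of the families for which it holds. See \cite{Meunier} and \cite{FMP} for some such families.

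In this paper we solve the problem for all trivalent vertex-transitive graphs. The graphs $\Theta(n,s)$ below are split Praeger--Xu graphs and are described in Example~\ref{ex:PX}. The graph $\Theta(n,s)$ has $2^{s+1}n$ vertices, and $\Theta(2,1)$ is the cube.

\smallskip

{\bf Corollary \ref{cor:main}.}
{\em Let $\Gamma$ be a finite, connected, trivalent vertex-transitive graph. The following are equivalent.
\begin{enumerate}
\item $\Gamma$ has quantum symmetry.
\item $\Gamma$ has two non-trivial automorphisms with disjoint supports.
\item $\Gamma$ is isomorphic to $K_4$, to $K_{3,3}$, or to $\Theta(n,s)$ with $n\geq 2s\geq 2$.
\end{enumerate}}

The quantum automorphism groups of the exceptional graphs are identified in Section~\ref{sec:classification}. On the way we also classify the connected vertex-transitive digraphs of out-degree 2 that have quantum symmetry, see Corollary~\ref{cor:digraph}.

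The proof is an adaptation of Tutte's argument from \cite{Tutte1947} and \cite{Tutte1959}: if the two ways of continuing an $s$-arc can always be told apart, then an automorphism is determined by its effect on one $s$-arc. We show that the same hypothesis forces the generators of the quantum automorphism group to commute. When the edges are of two kinds we work with arcs that alternate between them, as \'Arnad\'ottir, Lederle and M\"oller do in \cite{ALM} for groups with infinite vertex stabilizers. The exceptional graphs arise when the continuations can never be told apart before the arcs start to merge.

No automorphisms are used in the proof, only counts of walks. For this reason it also applies to graphs that are merely quantum vertex-transitive. Lupini, Man\v{c}inska and Roberson, \cite{LMR}, showed that such graphs need not be vertex-transitive. We find the smallest degree in which this can happen.

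\smallskip

{\bf Theorem \ref{thm:rigid}.}
{\em Every trivalent quantum vertex-transitive graph is vertex-transitive. If a graph is quantum isomorphic to a trivalent vertex-transitive graph, then it is isomorphic to it.}

\smallskip

{\bf Theorem \ref{thm:four}.}
{\em There are two connected, $4$-regular vertex-transitive graphs that are quantum isomorphic but not isomorphic. There is a connected, $4$-regular graph that is quantum vertex-transitive but not vertex-transitive.}

\section{Notation and preliminary remarks}

\subsection{Graphs}

All graphs and digraphs are finite, and they are not assumed to be connected. Unless we say otherwise they have no loops and no multiple edges or arcs. In a digraph we write $\alpha\to\beta$ if $(\alpha,\beta)$ is an arc, and we allow both $\alpha\to\beta$ and $\beta\to\alpha$. The {\em components} of a digraph are those of the underlying graph. If each vertex has equal in- and out-degree, then every component is strongly connected.

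An {\em $s$-walk} in a digraph is a sequence $(\alpha_0,\ldots,\alpha_s)$ with $\alpha_i\to\alpha_{i+1}$ for all $i$. An {\em $s$-arc} in a graph is a sequence $(\alpha_0,\ldots,\alpha_s)$ in which consecutive vertices are adjacent and $\alpha_{i-1}\neq\alpha_{i+1}$ for all $i$. Its {\em ends} are $\alpha_0$ and $\alpha_s$. A {\em continuation} of an $s$-arc (or $s$-walk) is a vertex that can be appended to it to give an $(s+1)$-arc (or $(s+1)$-walk).

\subsection{Coherent algebras}

A {\em coherent algebra} on a finite set $V$ is an algebra $\cA$ of complex $V\times V$ matrices that contains the identity $I$ and the all-ones matrix and is closed under transposition and the entrywise product. It has a unique basis of $01$-matrices whose sum is the all-ones matrix. We call these matrices {\em basic}, and we identify a $01$-matrix with the set of pairs on which it takes the value 1. The following property will be used constantly:
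\begin{center}
{\em every matrix in $\cA$ is constant on every basic relation.}
\end{center}
Conversely, a non-zero $01$-matrix in $\cA$ on which all matrices in $\cA$ are constant is basic. The support of a matrix in $\cA$ belongs to $\cA$.

The algebra is {\em homogeneous} if $I$ is basic. Every matrix in $\cA$ then has a constant diagonal, and all the row and column sums of a basic matrix are equal to one number, its {\em valency}.

For a graph or digraph $\Gamma$ we let $\cA(\Gamma)$ be the smallest coherent algebra containing the adjacency matrix. We say that $\Gamma$ is {\em WL-homogeneous} (for Weisfeiler and Leman) if $\cA(\Gamma)$ is homogeneous. Vertex-transitive graphs and distance-regular graphs are WL-homogeneous.

\subsection{Quantum automorphisms}

A {\em magic unitary} is a matrix of projections in a non-zero unital $C^*$-algebra in which each row and each column has sum 1. Distinct entries of a row, or of a column, then have product 0. A $3\times3$ magic unitary has commuting entries, \cite{Wang}.

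Let $\Gamma$ be a graph or digraph with adjacency matrix $A$. The algebra $C(\Qut(\Gamma))$ is the universal $C^*$-algebra generated by the entries of a magic unitary $u=(u_{\alpha\beta})_{\alpha,\beta\in\V\Gamma}$ with $Au=uA$. We say that $\Gamma$ has {\em quantum symmetry} if this algebra is not commutative. If it is commutative, then it is the algebra of functions on $\Aut(\Gamma)$. We call $\Gamma$ {\em quantum vertex-transitive} if all entries of $u$ are non-zero.

The complex matrices that commute with $u$ form a coherent algebra, \cite[Section 3]{LMR}, so they include $\cA(\Gamma)$. Let $X\in\cA(\Gamma)$. Multiplying the equation $(Xu)_{\alpha\beta'}=(uX)_{\alpha\beta'}$ by $u_{\alpha\beta}$ on the left and by $u_{\alpha'\beta'}$ on the right gives $(X_{\alpha\alpha'}-X_{\beta\beta'})u_{\alpha\beta}u_{\alpha'\beta'}=0$. Therefore
\begin{equation}\label{eq:zero}
u_{\alpha\beta}u_{\alpha'\beta'}=0\quad\mbox{unless $(\alpha,\alpha')$ and $(\beta,\beta')$ lie in the same basic relation.}
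\end{equation}
In particular, quantum vertex-transitive graphs are WL-homogeneous. If $P\in\cA(\Gamma)$ is the matrix of a permutation, then $Pu=uP$ says that
\begin{equation}\label{eq:perm}
u_{\alpha P,\beta P}=u_{\alpha\beta}\quad\mbox{for all $\alpha$ and $\beta$.}
\end{equation}

A {\em quantum isomorphism} between graphs with adjacency matrices $A$ and $A'$ is a magic unitary $w$ with $Aw=wA'$. This equation holds if and only if $w_{\alpha\beta}w_{\alpha'\beta'}=0$ whenever exactly one of $\{\alpha,\alpha'\}$ and $\{\beta,\beta'\}$ is an edge. Quantum isomorphic graphs have the same number of vertices and the same degrees, see \cite{AMRSSV} and \cite{LMR}.

\begin{definition}
A set $C$ of vertices is {\em classical} if the elements $u_{\alpha\beta}$ with $\alpha\in C$ and $\beta\in\V\Gamma$ commute with each other.
\end{definition}

\begin{lemma}\label{lem:character}
Let $C$ be a classical component of a regular graph. If $\alpha\in C$ and $u_{\alpha\beta}\neq0$, then there is an isomorphism from $C$ onto the component containing $\beta$ that takes $\alpha$ to $\beta$.
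\end{lemma}

\begin{proof}
The commutative $C^*$-algebra generated by the rows of $u$ indexed by $C$ has a character taking $u_{\alpha\beta}$ to 1. For each $\gamma\in C$ this character takes the value 1 on exactly one entry $u_{\gamma,\varphi(\gamma)}$ of row $\gamma$. By (\ref{eq:zero}) the map $\varphi$ is injective and preserves adjacency and non-adjacency. Its image is a component because the graph is regular.
\end{proof}

\subsection{Products along arcs}

For sequences of vertices $S=(\alpha_0,\ldots,\alpha_s)$ and $T=(\beta_0,\ldots,\beta_s)$ set
$$u_{S,T}=u_{\alpha_0\beta_0}u_{\alpha_1\beta_1}\cdots u_{\alpha_s\beta_s}.$$
For a fixed $S$, the sum of $u_{S,T}$ over all $T$ is 1, and the sum over all $T$ with ends $\beta_0$ and $\beta_s$ is $u_{\alpha_0\beta_0}u_{\alpha_s\beta_s}$. The same holds with the roles of $S$ and $T$ exchanged.

The next lemma is the quantum form of Tutte's argument. We state it for arcs in a graph. It holds, with the same proof, for walks in any digraph on the index set of $u$.

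\begin{lemma}\label{lem:Tutte}
Let $s\geq1$. Suppose that for every $s$-arc $S$, every sequence $T$ of $s+1$ vertices and every continuation $\alpha$ of $S$, there is at most one $\beta$ with $u_{S,T}u_{\alpha\beta}\neq0$. Then, for each $s$-arc $S$, the set of terminal vertices of arcs that begin with $S$ is classical.
\end{lemma}

\begin{proof}
Let $S=(\alpha_0,\ldots,\alpha_s)$ and $T=(\beta_0,\ldots,\beta_s)$, and suppose that $U=u_{S,T}$ is non-zero. Let $(\alpha_0,\ldots,\alpha_m)$ be an arc that begins with $S$. We claim that there are vertices $\beta_{s+1},\ldots,\beta_m$ such that $Uu_{\alpha_j\beta_j}=U$ for $s\leq j\leq m$.

The equation holds for $j=s$. If it holds for $s\leq j\leq k$, then
$$U=u_{\alpha_0\beta_0}\cdots u_{\alpha_k\beta_k}=YU',$$
where $U'$ is the product of the last $s+1$ factors and $Y$ is the product of the others. We have $U'=\sum_\beta U'u_{\alpha_{k+1}\beta}$, and by hypothesis at most one term is non-zero. So $U'u_{\alpha_{k+1}\beta_{k+1}}=U'$ for some $\beta_{k+1}$, and multiplying by $Y$ completes the induction.

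Since the entries of a row are orthogonal, $Uu_{\alpha_m\delta}$ is $U$ or $0$ for every vertex $\delta$. Consequently, if $\gamma$ and $\gamma'$ are terminal vertices of arcs that begin with $S$, then
$$u_{S,T}\,(u_{\gamma\delta}u_{\gamma'\delta'}-u_{\gamma'\delta'}u_{\gamma\delta})=0$$
for all $T$, $\delta$ and $\delta'$. Now sum over $T$.
\end{proof}

\section{Three cases}\label{sec:cases}

Let $\Gamma$ be a trivalent WL-homogeneous graph. Its adjacency matrix $A$ is a sum of basic matrices of $\cA(\Gamma)$ whose valencies add up to 3. There are three possibilities.

\medskip

Case {\bf A}: The matrix $A$ is basic.

\smallskip

Case {\bf B}: The matrix $A$ is a sum of three basic permutation matrices.

\smallskip

Case {\bf C}: We have $A=B+R$, where $B$ and $R$ are basic with valencies 2 and 1. Transposition preserves valencies, so both matrices are symmetric. The edges in $B$ are called {\em blue} and those in $R$ are called {\em red}.

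\medskip

The second case needs no work.

\begin{proposition}\label{prop:B}
In Case {\bf B} every component of $\Gamma$ is classical.
\end{proposition}

\begin{proof}
By (\ref{eq:perm}), the rows of $u$ indexed by adjacent vertices have the same set of entries. So all rows in a component consist of the same pairwise orthogonal projections.
\end{proof}

We now describe the graphs that will turn out to be exceptional.

\begin{example}\label{ex:PX} $ $
\begin{enumerate}
\item Each of $K_4$ and $K_{3,3}$ has two automorphisms that are disjoint transpositions.
\item For $n,s\geq1$, the {\em Praeger--Xu digraph} $\PX(n,s)$ (see \cite{PraegerXu}) has vertices $(i;x_1,\ldots,x_s)$, with $i\in\ZZ_n$ and $x_k\in\ZZ_2$, and arcs
$$(i;x_1,\ldots,x_s)\to(i+1;x_2,\ldots,x_s,y),\qquad y\in\ZZ_2.$$
It has loops if $n=1$. It is the $s$-fold line digraph of the directed $n$-cycle with every arc doubled.

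Assume that $n\geq2s$. We think of $x_k$ as a symbol written in position $i+k-1\in\ZZ_n$, and call $\{i,\ldots,i+s-1\}$ the {\em window} of the vertex. Changing the symbol in position $j$, at all vertices whose window contains $j$, is an automorphism $\tau_j$. No window contains both $0$ and $s$, so $\tau_0$ and $\tau_s$ have disjoint supports.
\item For $n\geq2s\geq2$, the {\em split Praeger--Xu graph} $\Theta(n,s)$ (see \cite{PSV}) has two vertices $\alpha^-$ and $\alpha^+$ for each vertex $\alpha$ of $\PX(n,s)$. It has a red edge $\{\alpha^-,\alpha^+\}$ for each $\alpha$, and a blue edge $\{\alpha^+,\beta^-\}$ for each arc $\alpha\to\beta$. The maps $\tau_j$, the rotation $i\mapsto i+1$ and the reflection
$$(i;x_1,\ldots,x_s)^\pm\mapsto(-i;x_s,\ldots,x_1)^\mp$$
generate a vertex-transitive group of automorphisms. Again $\tau_0$ and $\tau_s$ have disjoint supports. The graph $\Theta(2,1)$ is the cube.
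\end{enumerate}
\end{example}

\section{The case of one colour}

In this section $\Gamma$ is a trivalent graph of girth $g$. The number of $j$-arcs from $\alpha$ to $\beta$ is the $(\alpha,\beta)$ entry of the matrix $F_j\in\cA(\Gamma)$ defined by $F_0=I$, $F_1=A$, $F_2=A^2-3I$ and $F_{j+1}=AF_j-2F_{j-1}$ for $j\geq2$. Set $r=\lfloor(g-1)/2\rfloor$. For $j\leq r$, a $j$-arc is the unique shortest path between its ends, and $F_j$ is the relation of being at distance $j$.

The first lemma is due to Schmidt. We include a short proof.

\begin{lemma}{\rm (Cf.\ \cite{SchmidtPetersen}, \cite{SchmidtDT})}\label{lem:near}
Suppose $g\geq5$. If the distance between $\alpha$ and $\alpha'$ is at most $2$, then $\{\alpha,\alpha'\}$ is classical.
\end{lemma}

\begin{proof}
First let $\alpha$ and $\alpha'$ be adjacent. By (\ref{eq:zero}) we need only consider $u_{\alpha\beta}$ and $u_{\alpha'\beta'}$ with $\beta$ adjacent to $\beta'$. Let $\gamma\neq\beta$. If $\gamma$ is not adjacent to $\beta'$, then $u_{\alpha\beta}u_{\alpha'\beta'}u_{\alpha\gamma}=0$. If it is, then $\beta'$ is the only common neighbour of $\beta$ and $\gamma$, and so
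$$u_{\alpha\beta}u_{\alpha'\beta'}u_{\alpha\gamma}=\sum_\delta u_{\alpha\beta}u_{\alpha'\delta}u_{\alpha\gamma}=u_{\alpha\beta}u_{\alpha\gamma}=0.$$
Hence $u_{\alpha\beta}u_{\alpha'\beta'}=u_{\alpha\beta}u_{\alpha'\beta'}u_{\alpha\beta}$. This element is self-adjoint, so the two projections commute.

Now let $\alpha$ and $\alpha'$ be neighbours of $\mu$, and set $p=u_{\mu\nu}$ for a vertex $\nu$. If $\gamma$ is adjacent to $\mu$, then $p$ commutes with $u_{\gamma\delta}$, and $pu_{\gamma\delta}=0$ unless $\delta$ is adjacent to $\nu$. The elements $pu_{\gamma\delta}$, with $\gamma$ adjacent to $\mu$ and $\delta$ adjacent to $\nu$, form a $3\times3$ magic unitary in an algebra with unit $p$ (if $p\neq0$), so they commute. Thus $p$ annihilates the commutator of $u_{\alpha\beta}$ and $u_{\alpha'\beta'}$ for all $\beta$ and $\beta'$. Summing over $\nu$ finishes the proof.
\end{proof}

\begin{lemma}\label{lem:ends}
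Suppose $g\geq5$. Let $S=(\alpha_0,\ldots,\alpha_m)$ be an $m$-arc with $1\leq m\leq r+4$, and let $T=(\beta_0,\ldots,\beta_m)$ be a sequence with $u_{S,T}\neq0$. Then $T$ is an $m$-arc, and $(\alpha_0,\alpha_m)$ and $(\beta_0,\beta_m)$ lie in the same basic relation.
\end{lemma}

\begin{proof}
Write $p_i=u_{\alpha_i\beta_i}$. By (\ref{eq:zero}), consecutive vertices of $T$ are adjacent. If $\beta_{i-1}=\beta_{i+1}$, then $p_{i-1}p_ip_{i+1}=p_ip_{i-1}p_{i+1}=0$ by Lemma~\ref{lem:near}. So $T$ is an arc.

Write $m=a+k+b$, where $k=\min(m,r)$ and $0\leq a,b\leq2$. Expand $p_ap_{a+k}$ as a sum of products along the arc $(\alpha_a,\ldots,\alpha_{a+k})$. By the previous paragraph only $k$-arcs from $\beta_a$ to $\beta_{a+k}$ contribute, and there is just one of these. Hence $p_ap_{a+1}\cdots p_{a+k}=p_ap_{a+k}$. By Lemma~\ref{lem:near} the projections $p_0,\ldots,p_a$ commute, and so do $p_{a+k},\ldots,p_m$. Therefore
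$$u_{S,T}=(p_1\cdots p_a)\,p_0p_m\,(p_{a+k}\cdots p_{m-1}).$$
It follows that $p_0p_m\neq0$, and (\ref{eq:zero}) applies.
\end{proof}

\begin{lemma}\label{lem:split}
Suppose $g\geq5$ and Case {\bf A} holds. There is an $s$ with $1\leq s\leq r+2$ such that, for every $s$-arc $(\alpha_0,\ldots,\alpha_s)$ with continuations $\gamma$ and $\gamma'$, the pairs $(\alpha_0,\gamma)$ and $(\alpha_0,\gamma')$ lie in different basic relations.
\end{lemma}

\begin{proof}
Let $t$ be the largest number such that $1\leq t\leq r$ and $F_t$ is basic. Let $(\alpha_0,\ldots,\alpha_t)$ be a $t$-arc and $X$ a basic relation. The number of neighbours $\gamma$ of $\alpha_t$ with $(\alpha_0,\gamma)\in X$ is $(XA)_{\alpha_0\alpha_t}$, and this does not depend on the arc. The neighbour $\alpha_{t-1}$ is at distance $t-1$ from $\alpha_0$, and the two continuations are further away. So the two basic relations that correspond to the continuations are the same for all $t$-arcs. If they are different, take $s=t$.

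Otherwise, the ends of all $(t+1)$-arcs lie in one basic relation $X$, and the choice of $t$ gives $t=r$. Two different arcs with the same ends whose lengths add up to $g$ form a $g$-cycle. So the number of $g$-cycles through an $(r+1)$-arc with ends $\alpha$ and $\gamma$ is $(F_r)_{\alpha\gamma}$ if $g=2r+1$, and $(F_{r+1})_{\alpha\gamma}-1$ if $g=2r+2$. This number is therefore a constant $c\geq1$.

For $r+2\leq m<g$ we have $g-m\leq r$. Thus an $m$-arc lies on at most one $g$-cycle, and it lies on one exactly when its ends are related by $F_{g-m}$. As $r+2<g$, we may take $m=r+2$, and it follows that $c\leq2$.

If $c=1$, then exactly one of the two extensions of each $(r+1)$-arc lies on a $g$-cycle, and we take $s=r+1$. If $c=2$, then $g=2r+2>r+3$ and every $(r+2)$-arc lies on exactly one $g$-cycle. In this case we take $s=r+2$.
\end{proof}

\begin{theorem}\label{thm:A}
In Case {\bf A}, either every component of $\Gamma$ is classical, or all components are isomorphic to the same one of $K_4$, $K_{3,3}$ and the cube.
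\end{theorem}

\begin{proof}
The matrix $F_{g-1}$ is constant on $A$, so all edges lie on the same positive number of $g$-cycles. If $g=3$, then the neighbours of each vertex span a regular graph of positive degree, and every component is $K_4$.

Suppose $g=4$. Comparing the three edges at a vertex shows that all 2-arcs lie on the same number of 4-cycles. If this number is 2, then every component is $K_{3,3}$. If it is 1, then vertices at distance 2 have exactly two common neighbours. The three pairs of neighbours of a vertex then give three distinct vertices at distance 2 from it. These have the same third neighbour, and every component is a cube.

Suppose $g\geq5$, and take $s$ from Lemma~\ref{lem:split}. Let $S$ be an $s$-arc starting at $\alpha_0$ with continuation $\alpha$, let $T$ start at $\beta_0$, and assume that $u_{S,T}u_{\alpha\beta}\neq0$. By Lemma~\ref{lem:ends}, $T$ is an $s$-arc, $\beta$ is a continuation of $T$, and $(\beta_0,\beta)$ lies in the same basic relation as $(\alpha_0,\alpha)$. This leaves at most one choice for $\beta$, so Lemma~\ref{lem:Tutte} applies.

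It remains to check that an arc can be extended to reach any vertex of its component. Consider the digraph whose vertices are the 1-arcs of the component, with $(\alpha,\beta)\to(\beta,\gamma)$ when $\gamma\neq\alpha$. The six 1-arcs that start or end at a given vertex lie on a hexagon of the underlying graph, so this digraph is connected. All its in- and out-degrees are 2, and hence it is strongly connected.
\end{proof}

\section{The case of two colours}

We treat Case {\bf C} by taking a red edge followed by a blue edge as a single step, which gives a digraph of out-degree 2. For the use of such alternating arcs see \cite[Sections 4 and 5]{ALM}. There it is shown, for groups with infinite vertex stabilizers, that the merging of alternating arcs forces the graph to be an infinite analogue of $\Theta(n,s)$. We have no group at our disposal, and need a combinatorial argument instead.

Let $\cA$ be a homogeneous coherent algebra on $V$, and let $M\in\cA$ be a non-negative integer matrix with all row and column sums equal to 2. Let $\Delta$ be the digraph with adjacency matrix $M$, where loops and multiple arcs are allowed for the moment.

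\begin{definition}
The matrix $M$ {\em merges at depth $s$} if $M^j$ is basic for $0\leq j\leq s$ and every non-zero entry of $M^{s+1}$ is equal to 2.
\end{definition}

\begin{lemma}\label{lem:squares}
Suppose $M$ merges at depth $s\geq1$. Then any two vertices of $\Delta$ with a common out-neighbour have the same out-neighbours.
\end{lemma}

\begin{proof}
A {\em zigzag} is a sequence $\ldots,x_0,y_0,x_1,y_1,\ldots$ such that the out-neighbours of $x_i$ are $y_{i-1}$ and $y_i$, and the in-neighbours of $y_i$ are $x_i$ and $x_{i+1}$. Each vertex occurs as $x_0$ in a zigzag, which is unique up to reversal. The matrix
$$Q=(MM^{\mathsf T}-2I)^2-2I$$
belongs to $\cA$, and its $(x_0,x)$ entry is the number of $i\in\{2,-2\}$ with $x_i=x$. We must show that $x_2=x_0$ in every zigzag. Suppose not. As $Q$ has a constant diagonal, we then have $x_2\neq x_0$ and $y_2\neq y_0$ in every zigzag.

Let $\des_j(\alpha)$ be the set of terminal vertices of $j$-walks from $\alpha$, and $\anc_j(\alpha)$ the set of initial vertices of $j$-walks to $\alpha$. Call $j$ {\em bad} if, for some vertex $\alpha$ and some zigzag,
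$$x_0,x_2\in\des_j(\alpha)\qquad\mbox{or}\qquad y_0,y_2\in\anc_j(\alpha).$$
The number 0 is not bad.

We first show that $s-1$ is bad. Let $\alpha$ have out-neighbours $\alpha'$ and $\alpha''$, and let $x_0\in\des_{s-1}(\alpha')$. There are two $(s+1)$-walks from $\alpha$ to $y_0$ and only one $s$-walk from $\alpha$ to $x_0$, so $x_1\in\des_s(\alpha)$. There is only one $s$-walk from $\alpha'$ to $y_0$, so $x_1\notin\des_{s-1}(\alpha')$. Thus $x_1\in\des_{s-1}(\alpha'')$. The same argument, applied to $x_1$, gives $x_2\in\des_{s-1}(\alpha')$.

Let $j$ be the smallest bad number, so $1\leq j\leq s-1$. Replacing $M$ by its transpose if necessary, we may assume that $x_0,x_2\in\des_j(\alpha)$. Put $f(i)=(M^j)_{\alpha x_i}$. Then $f(0)=f(2)=1$, and $f(1)=f(-1)=0$ because $M^{j+1}$ is a $01$-matrix. The entries of $M^{j+1}M^{\mathsf T}M$ at $(\alpha,y_0)$ and at $(\alpha,y_{-1})$ are
\begin{align*}
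f(-1)+3f(0)+3f(1)+f(2)&=4,\\
f(-2)+3f(-1)+3f(0)+f(1)&=3+f(-2).
\end{align*}
Both pairs lie in the basic relation $M^{j+1}$, so $f(-2)=1$. Hence $(M^jQ)_{\alpha x_0}=2$, and therefore $M^jQ$ takes the value 2 on all of the basic relation $M^j$. This means that every set $\des_j(\gamma)$ containing $x_0$ also contains $x_2$, and conversely. That is,
$$\anc_j(x_0)=\anc_j(x_2).$$

Consider now the zigzag $\ldots,x'_0,y'_0,x'_1,y'_1,\ldots$ with $x'_0=\alpha$. Since $j-1$ is not bad, the sets $\anc_{j-1}(x_0)$ and $\anc_{j-1}(x_2)$ are disjoint. Each contains an out-neighbour of $\alpha$, so we may assume that $y'_{-1}\in\anc_{j-1}(x_0)$ and $y'_0\in\anc_{j-1}(x_2)$. Then $x'_1\in\anc_j(x_2)=\anc_j(x_0)$. So one of $y'_0$ and $y'_1$ lies in $\anc_{j-1}(x_0)$, and it must be $y'_1$. But then $y'_{-1}$ and $y'_1$ show that $j-1$ is bad, a contradiction.
\end{proof}

\begin{lemma}\label{lem:PX}
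Suppose $M$ merges at depth $s\geq1$. Then there is an $n\geq2s$ such that every component of $\Delta$ is isomorphic to $\PX(n,s)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:squares}, the out-neighbourhoods of the vertices form a partition $V_1$ of $V$ into pairs. Let $t(\alpha)$ be the pair containing $\alpha$, and $h(\alpha)$ the out-neighbourhood of $\alpha$. Regard $\alpha$ as an arc from $t(\alpha)$ to $h(\alpha)$. This defines a digraph $\Delta_1$ on $V_1$, possibly with loops and multiple arcs, whose in- and out-degrees are 2 and whose line digraph is $\Delta$. Its adjacency matrix $M_1$ satisfies
\begin{equation}\label{eq:line}
(M^{j+1})_{\alpha\beta}=(M_1^{j})_{h(\alpha)t(\beta)}\qquad(j\geq0).
\end{equation}

For a matrix $X$ on $V_1$, define $\widehat X$ by $\widehat X_{\alpha\beta}=X_{t(\alpha)t(\beta)}$. We have $\widehat I=\frac12M^{\mathsf T}M$, $\widehat{M_1}=\widehat IM$ and $\widehat X\widehat Y=2\widehat{XY}$. So $\cA_1=\{X\mid\widehat X\in\cA\}$ is a homogeneous coherent algebra containing $M_1$. By (\ref{eq:line}), the non-zero entries of $M_1^s$ are equal to 2, and $M_1^j$ is a $01$-matrix for $j\leq s-1$. Each pair in $M_1^j$ has the form $(t(\alpha),t(\beta))$ with $(\alpha,\beta)\in M^j$. Hence every matrix in $\cA_1$ is constant on $M_1^j$, and $M_1^j$ is basic. Thus $M_1$ merges at depth $s-1$.

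After $s$ such steps we reach a matrix that merges at depth 0. It has the form $2P$ for a permutation matrix $P$. The powers of $P$ have constant diagonals, so all cycles of $P$ have the same length $n$. Taking the line digraph $s$ times, we see that each component of $\Delta$ is isomorphic to $\PX(n,s)$.

Let $\alpha=(0;0,\ldots,0)$. If $n\leq s$, then the basic relation $M^n$ contains $(\alpha,\alpha)$ and has valency greater than 1, which is impossible. Suppose $s<n<2s$, and set $k=n-s+1\leq s$. There are $k$-walks from $\alpha$ to both $\beta=(k;0,\ldots,0,0)$ and $\beta'=(k;0,\ldots,0,1)$. There is an $(s-1)$-walk from $\beta$ to $\alpha$, but none from $\beta'$ to $\alpha$. So $(M^{\mathsf T})^{s-1}$ is not constant on the basic relation $M^k$, which is also impossible. Hence $n\geq2s$.
\end{proof}

\begin{theorem}\label{thm:digraph}
Let $\Gamma$ be a WL-homogeneous graph or digraph, let $M\in\cA(\Gamma)$ be basic with valency $2$, and let $\Delta$ be the digraph with adjacency matrix $M$. Then either every component of $\Delta$ is a classical set of vertices of $\Gamma$, or there are $n\geq2s\geq2$ such that every component of $\Delta$ is isomorphic to $\PX(n,s)$.
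\end{theorem}

\begin{proof}
The row sums of $M^j$ are $2^j$, so there is a largest $s\geq1$ such that $M^j$ is basic for all $j\leq s$. The entries of $M^{s+1}$ are at most 2. If $M$ merges at depth $s$, then Lemma~\ref{lem:PX} applies.

Otherwise there is a basic relation $X$ on which $M^{s+1}$ takes the value 1. Call a continuation $\alpha$ of an $s$-walk $(\alpha_0,\ldots,\alpha_s)$ {\em special} if $(\alpha_0,\alpha)\in X$. The number of special continuations is $(XM^{\mathsf T})_{\alpha_0\alpha_s}$. It does not depend on the walk and is not 0. If it were 2, then $M^{s+1}=X$ would be basic. So every $s$-walk has exactly one special continuation.

Let $S=(\alpha_0,\ldots,\alpha_s)$ be a walk with continuation $\alpha$, let $T=(\beta_0,\ldots,\beta_s)$, and suppose $u_{S,T}u_{\alpha\beta}\neq0$. By (\ref{eq:zero}), $T$ is a walk and $\beta$ is a continuation of it. If $\beta$ is special, then $(T,\beta)$ is the only $(s+1)$-walk from $\beta_0$ to $\beta$. Summing over all sequences with these ends gives
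$$u_{\alpha_0\beta_0}u_{\alpha\beta}=u_{S,T}u_{\alpha\beta}\neq0,$$
and so $\alpha$ is special by (\ref{eq:zero}). If $\alpha$ is special, then we get the same equation by summing over all sequences from $\alpha_0$ to $\alpha$, and so $\beta$ is special. Thus $\beta$ is determined by $S$, $T$ and $\alpha$. The components of $\Delta$ are strongly connected, so they are classical by Lemma~\ref{lem:Tutte}.
\end{proof}

\begin{corollary}\label{cor:digraph}
A connected vertex-transitive digraph of out-degree $2$ has quantum symmetry if and only if it is isomorphic to $\PX(n,s)$ with $n\geq2s\geq2$.
\end{corollary}

\begin{proof}
If the adjacency matrix is a sum of two basic permutation matrices, then the proof of Proposition~\ref{prop:B} shows that there is no quantum symmetry. Otherwise it is basic, and Theorem~\ref{thm:digraph} applies. The digraphs in the statement have the automorphisms $\tau_0$ and $\tau_s$, with disjoint supports. For a projection $p$ write $u(\tau,p)=(1-p)I+p\tau$, where $\tau$ is viewed as a permutation matrix. If $p$ and $q$ are non-commuting projections, then $u(\tau_0,p)u(\tau_s,q)$ is a magic unitary that commutes with the adjacency matrix and has $p$ and $q$ among its entries.
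\end{proof}

\begin{theorem}\label{thm:C}
In Case {\bf C}, either every component of $\Gamma$ is classical, or all components are isomorphic to $K_4$, or there are $n\geq2s\geq2$ such that all components are isomorphic to $\Theta(n,s)$.
\end{theorem}

\begin{proof}
Let $\bar\alpha$ be the vertex joined to $\alpha$ by a red edge. Set $M=RB$, so that $\alpha\to\beta$ in $\Delta$ exactly when $\{\bar\alpha,\beta\}$ is a blue edge. As $R\in\cA(\Gamma)$ is a permutation matrix, $M$ is basic with valency 2. We have $\alpha\to\beta$ if and only if $\bar\beta\to\bar\alpha$. So if $C$ is a component of $\Delta$, then $\bar C$ is also a component of $\Delta$, and $C\cup\bar C$ is a component of $\Gamma$.

By (\ref{eq:perm}), rows $\alpha$ and $\bar\alpha$ of $u$ have the same entries. Hence $C\cup\bar C$ is classical if $C$ is. By Theorem~\ref{thm:digraph} we may therefore assume that every component of $\Delta$ is isomorphic to $\PX(n,s)$, where $n\geq2s\geq2$. If $\bar C\neq C$ for every $C$, then the map $\alpha^-\mapsto\alpha$, $\alpha^+\mapsto\bar\alpha$ is an isomorphism from $\Theta(n,s)$ onto $C\cup\bar C$.

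Suppose $\bar C=C$ for some $C$. For some $k$ there is then a $k$-walk from a vertex $\alpha$ to $\bar\alpha$. Since $M^k$ is constant on $R$, there is such a $k$-walk for every vertex of $\Gamma$. In particular $\bar C=C$ for every $C$. Let $i(\alpha)\in\ZZ_n$ be the first coordinate of $\alpha\in C$. Then $i(\bar\alpha)=i(\alpha)+k$ for all $\alpha\in C$. But along an arc of $C$ the value of $i(\alpha)$ goes up by 1 and the value of $i(\bar\alpha)$ goes down by 1. So $n=2$ and $s=1$. Each component of $\Gamma$ now has four vertices, and is $K_4$.
\end{proof}

\section{The classification}\label{sec:classification}

Theorem~\ref{thm:A}, Proposition~\ref{prop:B} and Theorem~\ref{thm:C} together give the following.

\begin{theorem}\label{thm:main}
Let $\Gamma$ be a trivalent WL-homogeneous graph. Either every component of $\Gamma$ is classical, or all components are isomorphic to one graph, which is $K_4$, $K_{3,3}$ or $\Theta(n,s)$ with $n\geq2s\geq2$.
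\end{theorem}

\begin{corollary}\label{cor:main}
Let $\Gamma$ be a finite, connected, trivalent vertex-transitive graph. The following are equivalent.
\begin{enumerate}
\item $\Gamma$ has quantum symmetry.
\item $\Gamma$ has two non-trivial automorphisms with disjoint supports.
\item $\Gamma$ is isomorphic to $K_4$, to $K_{3,3}$, or to $\Theta(n,s)$ with $n\geq 2s\geq 2$.
\end{enumerate}
\end{corollary}

\begin{proof}
Theorem~\ref{thm:main} shows that 1 implies 3, and Example~\ref{ex:PX} shows that 3 implies 2. Schmidt's criterion, \cite[Theorem 2.2]{SchmidtFolded}, says that 2 implies 1.
\end{proof}

\begin{remark}
The corollary holds, with the same proof, for all connected trivalent WL-homogeneous graphs. These include the Tutte 12-cage, which is distance-regular but not vertex-transitive and was left open in \cite{SchmidtDT}.
\end{remark}

The quantum automorphism groups of $K_4$, $K_{3,3}$ and the cube are $S_4^+$, $S_3\wr_*\ZZ_2$ and $S_4^+\times\ZZ_2$, see \cite{BanicaBichon}. For the remaining graphs, let $W(n,s)$ be the right-angled Coxeter group generated by involutions $t_j$, $j\in\ZZ_n$, with $t_j$ and $t_k$ commuting whenever $j$ and $k$ lie in a common window. Divide the vertices of $\Theta(n,s)$ into $2n$ {\em layers} according to their first coordinate and their sign. The layers form a $2n$-cycle, on which the rotation and the reflection from Example~\ref{ex:PX} generate a regular dihedral group $D_n$. Write $\alpha(j)$ for the symbol of $\alpha$ in position $j$.

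\begin{proposition}
Let $s\geq1$ and $n\geq\max(3,2s)$. The algebra $C(\Qut(\Theta(n,s)))$ is a direct sum of copies of $C^*(W(n,s))$ indexed by $D_n$, and these are permuted transitively by the maps $u_{\alpha\beta}\mapsto u_{\alpha,\beta\sigma}$ with $\sigma\in\Aut(\Theta(n,s))$. In the summand indexed by the identity, $u_{\alpha\beta}=0$ unless $\alpha$ and $\beta$ lie in the same layer, in which case
\begin{equation}\label{eq:lamps}
u_{\alpha\beta}=\prod_{j}\tfrac12\big(1+(-1)^{\alpha(j)+\beta(j)}t_j\big),
\end{equation}
the product being taken over the window of $\alpha$.
\end{proposition}

\begin{proof}
Since $n\geq3$, the blue edges are exactly the edges that lie on 4-cycles. So $B$, $R$ and $M=RB$ belong to the coherent algebra. The support of $M^s(M^{\mathsf T})^s$ is the relation of lying in the same layer. As $u$ commutes with it, for layers $L$ and $L'$ the projection $v_{LL'}=\sum_{\beta\in L'}u_{\alpha\beta}$ does not depend on $\alpha\in L$. The magic unitary $v$ commutes with the red and the blue matching of the $2n$-cycle. By (\ref{eq:perm}), applied to $v$, the projection $z_\sigma=v_{L,L\sigma}$ is independent of $L$ for each $\sigma\in D_n$. It is a sum of entries of any given row of $u$, and so it is central. The projections $z_\sigma$ add up to 1, and the maps in the statement permute them transitively.

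We work in the summand given by $z_1$, where $u_{\alpha\beta}=0$ for $\alpha$ and $\beta$ in different layers. Consider the supports of the matrices
$$M^k\,(M^{\mathsf T})^{s-1}M^{s-1}\,(M^{\mathsf T})^k,\qquad0\leq k\leq s-1.$$
On a layer $L$ these are the $s$ relations \lq\lq$\alpha(j)=\alpha'(j)$\rq\rq, one for each $j$ in the window of $L$. Each has two classes, so the projection
$$q_{L,j}=\sum_{\beta\in L,\ \beta(j)\neq\alpha(j)}u_{\alpha\beta}$$
does not depend on $\alpha\in L$. Adjacent vertices have the same symbols in the positions common to their windows. So if $L$ and $L'$ are adjacent layers whose windows contain $j$, then (\ref{eq:zero}) gives $q_{L,j}(1-q_{L',j})=0=(1-q_{L,j})q_{L',j}$. Hence $q_j=q_{L,j}$ does not depend on $L$. The elements $t_j=1-2q_j$ satisfy the relations of $W(n,s)$, and (\ref{eq:lamps}) holds.

Conversely, (\ref{eq:lamps}) defines a magic unitary over $C^*(W(n,s))$. If $u_{\alpha\beta}u_{\alpha'\beta'}\neq0$, then $\alpha(j)+\beta(j)=\alpha'(j)+\beta'(j)$ for every $j$ common to the two windows. So $\alpha$ and $\alpha'$ are adjacent exactly when $\beta$ and $\beta'$ are. The two constructions are inverse to each other.
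\end{proof}

\section{Connection with quantum isomorphisms}

\begin{theorem}\label{thm:rigid}
Every trivalent quantum vertex-transitive graph is vertex-transitive. If a graph is quantum isomorphic to a trivalent vertex-transitive graph, then it is isomorphic to it.
\end{theorem}

\begin{proof}
A trivalent quantum vertex-transitive graph is WL-homogeneous, so Theorem~\ref{thm:main} applies. If all components are classical, then Lemma~\ref{lem:character} shows that the graph is vertex-transitive. Otherwise it is a disjoint union of copies of one vertex-transitive graph.

Let $w$ be a quantum isomorphism from a trivalent vertex-transitive graph $\Gamma$ to a graph $\Gamma'$, and let $\Sigma$ be the disjoint union of $\Gamma$ and $\Gamma'$. The magic unitary
$$\begin{pmatrix}0&w\\ w^{\mathsf T}&0\end{pmatrix}$$
commutes with the adjacency matrix of $\Sigma$. Hence, in $C(\Qut(\Sigma))$, for each $\beta\in\V\Gamma'$ there is an $\alpha\in\V\Gamma$ with $u_{\alpha\beta}\neq0$. Every matrix in $\cA(\Sigma)$ has a constant diagonal on $\V\Gamma$, so (\ref{eq:zero}) shows that $\Sigma$ is WL-homogeneous. By Theorem~\ref{thm:main} and Lemma~\ref{lem:character}, every component of $\Gamma'$ is isomorphic to a component of $\Gamma$. The components of $\Gamma$ are isomorphic to each other, and the two graphs have the same number of vertices. So they are isomorphic.
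\end{proof}

Man\v{c}inska and Roberson, \cite{MR}, proved that two graphs are quantum isomorphic if and only if every planar graph has the same number of homomorphisms to each of them. This gives a purely combinatorial consequence.

\begin{corollary}
A trivalent vertex-transitive graph is determined, among all graphs, by the numbers of homomorphisms to it from planar graphs.
\end{corollary}

To see that Theorem~\ref{thm:rigid} is best possible we lower the degree in the standard example of quantum isomorphic graphs. The graphs $\Lambda_b$ below are of the type introduced by Cai, F\"urer and Immerman, \cite{CFI}. They are essentially the graphs of degree 6 that appear in \cite{LMR}, following \cite{AMRSSV}.

\begin{construction}
Let $K$ be the graph $K_{3,3}$, and let $\E(v)$ be the set of edges at a vertex $v$ of $K$. For $b\colon\V K\to\ZZ_2$, let $\Phi_b(v)$ be the set of the four functions $f\colon\E(v)\to\ZZ_2$ with sum $b(v)$.

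The graph $\Lambda_b$ has the vertices $(v,f)$ with $f\in\Phi_b(v)$. We join $(v,f)$ to $(v',f')$ if $e=\{v,v'\}$ is an edge of $K$ and $f(e)=f'(e)$, and we say that this edge {\em lies over} $e$.

The graph $\Xi_b$ has the vertices $(v,f,e)$ with $f\in\Phi_b(v)$ and $e\in\E(v)$. The three vertices with the same $(v,f)$ form a triangle. We also join $(v,f,e)$ to $(v',f',e)$ whenever $(v,f)$ and $(v',f')$ are joined by an edge over $e$.

Finally, take $\V K=\ZZ_3\times\{0,1\}$, and give the edge $\{(i,0),(j,1)\}$ the colour $i+j\in\ZZ_3$. The graph $\Pi_b$ has the vertices $(k,a_0,a_1)$ with $k\in\ZZ_6$, $a_0\in\V\Lambda_0$ and $a_1\in\V\Lambda_b$. The six vertices with the same $(a_0,a_1)$ form a hexagon, in the order of $k$. We also join $(k,a_0,a_1)$ to the two vertices obtained by moving $a_{k\bmod2}$ along an edge that lies over an edge of colour $k\bmod3$.
\end{construction}

Two distinct vertices $(v,f)$ and $(v,f')$ of $\Lambda_b$ agree on exactly one edge, and so have exactly two common neighbours. It follows that $\Lambda_b$ is connected, and that $\Xi_b$ and $\Pi_b$ are connected and 4-regular.

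\begin{theorem}\label{thm:four}
There are two connected, $4$-regular vertex-transitive graphs that are quantum isomorphic but not isomorphic. There is a connected, $4$-regular graph that is quantum vertex-transitive but not vertex-transitive.
\end{theorem}

\begin{proof}
The magic square of Mermin, \cite{Mermin}, gives a function $b$ with $\sum_vb(v)=1$ and self-adjoint unitary $4\times4$ matrices $X_e$, $e\in\E K$, such that for each $v$ the matrices $X_e$ with $e\in\E(v)$ commute and have product $(-1)^{b(v)}$. We show that $\Xi_0$ and $\Xi_b$ prove the first statement, and that $\Pi_b$ proves the second.

The vertices $(v,0)$ span a copy of $K_{3,3}$ in $\Lambda_0$. Suppose $\Lambda_b$ contained a copy of $K_{3,3}$. By the observation above, its six vertices would lie over the six vertices of $K$. Their functions would agree on every edge, and adding them up would give $\sum_vb(v)=0$. Thus $\Lambda_0$ and $\Lambda_b$ are not isomorphic. We obtain these graphs from $\Xi_0$ and $\Xi_b$ by contracting all triangles, so $\Xi_0$ and $\Xi_b$ are not isomorphic either.

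For $y\colon\E K\to\ZZ_2$ put $\partial y(v)=\sum_{e\in\E(v)}y(e)$. Adding $y$ to all the functions $f$ is an isomorphism from $\Xi_c$ to $\Xi_{c+\partial y}$, for any $c$. Every function on $\V K$ with sum 0 has the form $\partial y$, so every automorphism of $K$ lifts to $\Xi_c$. The functions $y$ with $\partial y=0$ act transitively on each set $\Phi_c(v)$. Hence $\Xi_0$ and $\Xi_b$ are vertex-transitive.

The graph $\Pi_0$ is also vertex-transitive. The functions $y$ with $\partial y=0$ and the colour-preserving automorphisms of $K$ act transitively on each of the coordinates $a_0$ and $a_1$ separately. Moreover, if $\rho$ is the automorphism of $K$ with $(i,0)\rho=(i+1,0)$ and $(j,1)\rho=(j,1)$, then $(k,a_0,a_1)\mapsto(k+1,a_1\rho,a_0\rho)$ is an automorphism of $\Pi_0$.

For $f\in\Phi_b(v)$ set
$$p_v(f)=\prod_{e\in\E(v)}\tfrac12\big(1+(-1)^{f(e)}X_e\big).$$
For a fixed $v$ these are pairwise orthogonal projections with sum 1. If $e=\{v,v'\}$, then $p_v(f)p_{v'}(f')=0$ unless $f(e)=f'(e)$. Define a matrix $w$ whose entry at $((v,f,e),(v,f',e))$ is $p_v(f+f')$, for $f\in\Phi_0(v)$ and $f'\in\Phi_b(v)$, and whose other entries are 0. This is a magic unitary. The two orthogonality properties show that it respects the two kinds of edges, so it is a quantum isomorphism from $\Xi_0$ to $\Xi_b$. In the same way, the entries $p_v(f+f')$ at $((k,a_0,(v,f)),(k,a_0,(v,f')))$ define a quantum isomorphism $w$ from $\Pi_0$ to $\Pi_b$.

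Given $\beta,\beta'\in\V\Pi_b$, choose $\alpha$ and $\alpha'$ with $w_{\alpha\beta}\neq0$ and $w_{\alpha'\beta'}\neq0$, and choose $\sigma\in\Aut(\Pi_0)$ with $\alpha\sigma=\alpha'$. The matrix with $(\delta,\delta')$ entry $\sum_\gamma w_{\gamma\delta}\otimes w_{\gamma\sigma,\delta'}$ is a magic unitary that commutes with the adjacency matrix of $\Pi_b$, and its $(\beta,\beta')$ entry is non-zero. So $\Pi_b$ is quantum vertex-transitive.

The edges of the hexagons in $\Pi_b$ are exactly the edges that lie on no 4-cycle. Indeed, a 4-cycle through such an edge would have to contain one further edge at some $k$ and one at $k+1$, and these move different coordinates. So an automorphism of $\Pi_b$ preserves the hexagons, and either preserves or exchanges the two classes of vertices given by the parity of $k$. Contract the hexagons. The remaining edges with $k$ even then form copies of $\Lambda_0$, and those with $k$ odd form copies of $\Lambda_b$. Hence the two classes cannot be exchanged, and $\Pi_b$ is not vertex-transitive.
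\end{proof}

\end{document}
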